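# REPRESENTING EMBEDDABILITY WITHOUT CLUB GUESSING

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** Let $\mathcal G$ be the class of graphs in which any two rays in the neighbourhood of a vertex share a tail. Kojman's representation theorem maps embeddability among the members of $\mathcal G$ of regular cardinality $\lambda>\aleph_1$ onto inclusion among sets of at most $\lambda$ reals, through a reduced power modulo a normal ideal. We give a short proof that uses neither club guessing nor a transfinite construction. The proof also shows:

- The theorem holds for $\lambda=\aleph_1$, and the ideal may be the non-stationary ideal restricted to countable cofinality.
- The homomorphism onto sets of reals exists for every infinite $\lambda$.

## §0 Introduction

Shelah's club guessing is a standard tool for proving in ZFC that uncountable structures do not embed in one another. Kojman and Shelah [KjS] used it to define invariants of linear orders, and the method is surveyed in [Dz]. Kojman brought it to graphs with the following result [K, Theorem 1.10]. The notation is explained below.

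**0.1 Theorem** (Kojman): *For every regular $\lambda>\aleph_1$ there are a normal ideal $I$ over $\lambda$ and surjective homomorphisms*

$$\langle\mathcal G_\lambda,\le_w\rangle\ \xrightarrow{\ \varphi\ }\ \langle[\mathbb R]^{\le\lambda},\subseteq\rangle^\lambda/I\ \xrightarrow{\ \psi\ }\ \langle[\mathbb R]^{\le\lambda},\subseteq\rangle .$$

*In particular, $\Phi=\psi\varphi$ is a surjective homomorphism.*

The only earlier proof known to us is Kojman's. It enumerates the graph and reads a real from the way one ray is spread among the intervals of a ladder of ordinals. Two enumerations need only agree on a club, so a tail of the ladder must lie in that club. This is why club guessing is needed. Surjectivity is then proved by an induction of length $\lambda$ with five hypotheses.

Here a real is read from *two* rays: it is the density with which the first meets the second. This number does not depend on an enumeration, and every embedding preserves it. The enumeration serves only to assign the number a coordinate, namely the supremum of the intersection. Thus only one ordinal has to lie in the club, and nothing needs to be guessed. A graph with prescribed densities can be written down in one step.

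Several ingredients are borrowed. The map $\psi$, and the plan of taking a sequence of sets of reals modulo an ideal, are from [K]. Counting configurations that are determined by finitely many vertices is a familiar method for countable graphs. It goes back to de Bruijn's argument reported in [R]; see also [CSS, Lemma 3]. Distinguishing structures by stationary sets of suprema is classical as well; see [B] for linear orders, and [Ko] and [P] for graphs. What is added here is the invariant of a pair of rays, together with the graphs that realize it.

Section 1 contains the entire proof of Theorem 0.1. Section 2, which is not needed for that proof, derives bounds on complexity and antichains and recovers Kojman's generalization to higher cardinals.

**NOTATION.** The set of neighbours of a vertex $v$ in $G$ is $G[v]$. An *embedding* is a one-to-one map of vertices that takes edges to edges, and $G\le_w G'$ means that $G$ embeds in $G'$. A *ray* is a one-to-one sequence $P=\langle P_n:n<\omega\rangle$ of vertices in which consecutive terms are adjacent. We also write $P$ for its set of vertices. Its *tails* are the rays $\langle P_{m+n}:n<\omega\rangle$ for $m<\omega$.

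A graph $G$ belongs to $\mathcal G$ if, for every $v$, any two rays contained in $G[v]$ have a common tail. $\mathcal G_\lambda$ consists of the members of $\mathcal G$ with $\lambda$ vertices, up to isomorphism.

A *homomorphism* of quasi-orders is an order preserving map. $[A]^{\le\lambda}$ is the set of subsets of $A$ of size at most $\lambda$. In the reduced power modulo an ideal $I$, the classes of two sequences satisfy $[\bar A]\subseteq_I[\bar B]$ iff $\{\delta<\lambda:A_\delta\not\subseteq B_\delta\}\in I$.

For regular uncountable $\lambda$ put

$$S=\{\delta<\lambda:\operatorname{cf}\delta=\omega\},\qquad I_0=\{X\subseteq\lambda:X\cap S\text{ is non-stationary}\}.$$

The ideal $I_0$ is proper because $S$ is stationary. It is normal because a diagonal intersection of clubs is a club.

## §1 Representing embeddability by densities

Only the cardinality of $\mathbb R$ matters in Theorem 0.1, so we replace $\mathbb R$ by the interval $J=(0,\frac12)$.

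**1.1 Definition:** A ray of $G$ is *local* if it is contained in $G[v]$ for some $v$. For rays $P,Q$ let

$$d(P,Q)=\limsup_{n\to\infty}\frac{|\{k<n:P_k\in Q\}|}{n}.$$

An embedding carries local rays to local rays. Being one-to-one, it preserves intersections and the numbers $d(P,Q)$.

**1.2 Claim:** *If $\lambda$ is infinite, a graph $G\in\mathcal G_\lambda$ has at most $\lambda$ local rays.*

*Proof:* If $R$ is a ray in $G[v]$, then every ray in $G[v]$ is a finite sequence of vertices followed by a tail of $R$. So each of the $\lambda$ neighbourhoods contains at most $\lambda$ rays. △

**1.3 Definition:** Let $\lambda$ be infinite. Let $T$ be a set of at most $\lambda$ pairs $(c,x)$, where $c\subseteq\lambda$ is countably infinite and $x\in J$. To form the graph $G(T)$, start with $\lambda$ as a set of isolated vertices, and for each $(c,x)\in T$ do the following **twice**:

- Add a ray whose terms at the places $\lfloor n/x\rfloor$, $n<\omega$, enumerate $c$, and whose other terms are new vertices.
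- Add one more new vertex, the *apex* of this ray, and join it to all vertices of the ray.

The set $c$ occupies $\lceil xN\rceil$ of the first $N$ places of such a ray. So it has density $x$ along the ray and along each of its tails.

**1.4 Claim:** *$G(T)\in\mathcal G_\lambda$, and its local rays are exactly the tails of the added rays. For local rays $P,Q$:*

*(a) If they are tails of the same added ray, then $d(P,Q)=1$.*

*(b) If they are tails of distinct rays, added for $(c,x)$ and $(c',x')$ respectively, then $P\cap Q$ is a cofinite subset of $c\cap c'$. Hence $d(P,Q)\le x$, with $d(P,Q)=x$ if $c=c'$ and $d(P,Q)=0$ if $c\cap c'$ is finite.*

*Proof:* Since $1/x>2$, no two of the places $\lfloor n/x\rfloor$ are consecutive, so $\lambda$ remains an independent set. There are three kinds of vertices.

The neighbourhood of an apex induces just its added ray, so the rays in it are the tails of that ray. A new vertex on an added ray has three neighbours. Finally, the neighbourhood of $\alpha\in\lambda$ consists of at most three new vertices for each added ray through $\alpha$, the apex included. New vertices belonging to different added rays are never adjacent. So this neighbourhood has finite components and contains no ray.

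This proves the first sentence. Part (a) is clear, and (b) holds because distinct added rays share no new vertex. △

The representation by sets of reals follows at once, in every infinite cardinality.

**1.5 Theorem:** *For every infinite $\lambda$, the map*

$$D(G)=J\cap\{d(P,Q):P,Q\text{ are local rays of }G\}$$

*is a homomorphism from $\langle\mathcal G_\lambda,\le_w\rangle$ onto $\langle[J]^{\le\lambda},\subseteq\rangle$.*

*Proof:* By 1.2, $|D(G)|\le\lambda$. The map preserves order by the remark after 1.1. By 1.4, $D(G(\{\omega\}\times A))=A$ for every $A\in[J]^{\le\lambda}$. △

To reach the reduced power we sort the densities by where the two rays meet. This takes one standard fact.

**1.6 Claim:** *Let $\lambda$ be regular and uncountable, and let $h,h':V\to\lambda$ be one-to-one. Then $E_0=\{\alpha<\lambda:h^{-1}[\alpha]=h'^{-1}[\alpha]\}$ is a club. For every $\delta$ in the club $E$ of limit points of $E_0$ and every $Z\subseteq V$, the set $h[Z]$ is an unbounded subset of $\delta$ iff $h'[Z]$ is.*

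*Proof:* $E_0$ is the set of ordinals closed under the partial functions $h'h^{-1}$ and $hh'^{-1}$, so it is a club. For $\delta\in E$, the set $h[Z]$ is an unbounded subset of $\delta$ iff $\delta$ is the least $\alpha\in E_0$ with $Z\subseteq h^{-1}[\alpha]$. This condition is the same for $h$ and $h'$. △

**1.7 Theorem:** *Let $\lambda$ be regular and uncountable, and let $I\supseteq I_0$ be a proper ideal over $\lambda$. There are surjective homomorphisms*

$$\langle\mathcal G_\lambda,\le_w\rangle\ \xrightarrow{\ \varphi\ }\ \langle[J]^{\le\lambda},\subseteq\rangle^\lambda/I\ \xrightarrow{\ \psi\ }\ \langle[J]^{\le\lambda},\subseteq\rangle .$$

*Taking $I=I_0$ gives Theorem 0.1.*

*Proof:* Let $\psi([\bar A])=\{x:\{\delta:x\in A_\delta\}\notin I\}$. This is a subset of $\bigcup_\delta A_\delta$, so it has size at most $\lambda$. If $A_\delta\subseteq B_\delta$ outside a set in $I$ and $\{\delta:x\in A_\delta\}\notin I$, then $\{\delta:x\in B_\delta\}\notin I$. Thus $\psi$ is well defined and preserves order. It sends the constant sequence with value $A$ to $A$, so it is onto.

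Given $G\in\mathcal G_\lambda$, choose a one-to-one map $h$ from its vertices into $\lambda$. For $\delta\in S$ put

$$\varphi_h(G,\delta)=J\cap\{d(P,Q):P,Q\text{ are local and }h[P\cap Q]\text{ is an unbounded subset of }\delta\}.$$

For $\delta\notin S$ put $\varphi_h(G,\delta)=\emptyset$. These sets have size at most $\lambda$ by 1.2. Let $\varphi(G)$ be the class of $\langle\varphi_h(G,\delta):\delta<\lambda\rangle$ modulo $I$.

*(a) $\varphi$ is well defined and preserves order.* Let $f:G\to G'$ be an embedding, and let $h,h'$ be any choices for $G,G'$. Apply 1.6 to $h$ and $h'f$ to get a club $E$. If $\delta\in S\cap E$ and the rays $P,Q$ witness $x\in\varphi_h(G,\delta)$, then their images under $f$ witness $x\in\varphi_{h'}(G',\delta)$. Hence

$$\varphi_h(G,\delta)\subseteq\varphi_{h'}(G',\delta)\quad\text{for all }\delta\in S\cap E,$$

and the complement of $S\cap E$ is in $I$. Applied to an isomorphism and its inverse, this shows that $\varphi(G)$ depends only on the isomorphism type of $G$, and not on $h$. For general $f$ it gives $\varphi(G)\subseteq_I\varphi(G')$.

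*(b) $\varphi$ is onto.* Let $\bar A=\langle A_\delta:\delta<\lambda\rangle$ be given. For each $\delta\in S$ choose any unbounded $c_\delta\subseteq\delta$ of order type $\omega$. Distinct sets $c_\delta$ have finite intersection. Let

$$G=G(\{(c_\delta,x):\delta\in S,\ x\in A_\delta\}).$$

By 1.4, local rays $P,Q$ satisfy $d(P,Q)\in J$ exactly when they are tails of distinct rays added for the same set $c_\gamma$. In that case $P\cap Q$ is an unbounded subset of $\gamma$, and $d(P,Q)\in A_\gamma$. Every $x\in A_\gamma$ occurs in this way, because two rays were added for $(c_\gamma,x)$.

Choose $h$ for $G$, and apply 1.6 to $h{\restriction}\lambda$ and the identity of $\lambda$ to get a club $E$. For $\delta\in S\cap E$ and $P,Q,\gamma$ as above, $h[P\cap Q]$ is an unbounded subset of $\delta$ iff $P\cap Q$ is, that is, iff $\gamma=\delta$. So $\varphi_h(G,\delta)=A_\delta$ for all $\delta\in S\cap E$, and $\varphi(G)=[\bar A]$. △

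**Discussion.** The guessing ideal used in [K, Theorem 1.10] extends $I_0$, so Theorem 1.7 also covers the particular reduced power considered there. In $G(T)$ no vertex of a local ray has a ray in its own neighbourhood. Our maps therefore remain surjective on the smaller class $\mathcal G^*$ defined by this condition in [K, §4]. They are not the same maps as Kojman's, and we make no claim about the continuity and decomposition properties that he proves for his.

## §2 Complexity, antichains and higher cardinals

The weak complexity $\operatorname{wcp}\mathcal G_\lambda$ is the least size of a cofinal subset of $\langle\mathcal G_\lambda,\le_w\rangle$. Kojman bounds it below by $2^{\aleph_0}$ for regular $\lambda>\aleph_1$. A covering theorem lets him extend this to singular $\lambda$ below the first fixed point of second order [K, 1.9 and the proof of 2.3]. Theorem 1.5 removes these restrictions.

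**2.1 Corollary:** *If $\aleph_0\le\lambda<2^{\aleph_0}$, then $\operatorname{wcp}\mathcal G_\lambda\ge2^{\aleph_0}$.*

*Proof:* As $G$ runs through a cofinal family, the sets $D(G)$ cover $J$, and each has size at most $\lambda$. △

For $\lambda\ge2^{\aleph_0}$ the same bound is contained in the bound $\lambda^+$ of [K, 1.7]. The next statement corresponds to [K, 3.1].

**2.2 Corollary:** *For regular uncountable $\lambda$ there are $2^\lambda$ connected graphs $K\in\mathcal G_\lambda$ with $D(K)=\{\frac13\}$, none of which embeds in another.*

*Proof:* The set $S$ can be split into $\lambda$ disjoint stationary sets [J, Lemma 8.8]. Index them as $S_{\alpha,j}$ for $\alpha<\lambda$ and $j<2$. For $\eta:\lambda\to2$ let $S_\eta=\bigcup_\alpha S_{\alpha,\eta(\alpha)}$. Then $S_\eta\setminus S_\nu$ is stationary whenever $\eta\ne\nu$.

Choose the sets $c_\delta$ in the proof of 1.7 so that all contain $0$. Let $K_\eta$ be $G(\{(c_\delta,\frac13):\delta\in S_\eta\})$ with its isolated vertices removed. It is connected, has size $\lambda$, and satisfies $D(K_\eta)=\{\frac13\}$. With $I=I_0$, the class $\varphi(K_\eta)$ is represented by the sequence equal to $\{\frac13\}$ on $S_\eta$ and empty elsewhere. These classes are pairwise incomparable. △

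**Generalization to higher cardinals**

Kojman also gives a variant in which $\mu^{\aleph_0}$ replaces the continuum [K, 2.4]. For this variant alone we use a weak form of club guessing, and we decode as in [KjS] and [K]. The following claim and the method of its proof are Shelah's [S].

**2.3 Claim:** *Let $\mu$ be infinite and let $\lambda>\mu^+$ be regular. There is a family $\mathcal C$ of at most $\lambda$ subsets of $\lambda$, each of order type $\mu$, such that every club of $\lambda$ includes a member of $\mathcal C$.*

*Proof:* For each $\delta<\lambda$ of cofinality $\mu^+$, fix a club $e_\delta$ of $\delta$ of order type $\mu^+$. For a club $E$ of $\lambda$, let $c_\delta(E)$ be the initial segment of $e_\delta\cap E$ of order type $\mu$, when there is one. Let $\mathcal C(E)$ be the family of these sets.

Suppose no $\mathcal C(E)$ is as required. Choose decreasing clubs $E_i$, $i<\mu^+$, so that $E_{i+1}$ includes no member of $\mathcal C(E_i)$. Their intersection $E^*$ is a club, and it has a limit point $\delta$ of cofinality $\mu^+$. Then $e_\delta\cap E^*$ is a club of $\delta$, so $c_\delta(E^*)$ is defined. Let $\gamma<\delta$ be its supremum.

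Each $c_\delta(E_i)$ is defined, lies in $e_\delta\cap\gamma$, and contains a point of $E_i\setminus E_{i+1}$. This gives $\mu^+$ distinct points in $e_\delta\cap\gamma$, a set of size at most $\mu$, which is a contradiction. △

**2.4 Theorem:** *Let $\mu$ be infinite and let $\lambda>\mu^+$ be regular. There is a homomorphism from $\langle\mathcal G_\lambda,\le_w\rangle$ onto $\langle[\mu^{\aleph_0}]^{\le\lambda},\subseteq\rangle$.*

*Proof:* Identify $\mu^{\aleph_0}$ with the set of countably infinite $X\subseteq\mu$. Since $\mu^{\aleph_0}\le2^\lambda$, we can assign distinct graphs $K_X$ from 2.2 to these sets. Take $\mathcal C$ from 2.3. For $c\in\mathcal C$ write $c(i)$ for its $i$-th element, and put $c[X]=\{c(i):i\in X\}$. Define

$$H_X=G(\{(c[X],\tfrac14):c\in\mathcal C\}),\qquad \Phi_\mu(G)=\{X:H_X\le_wG\text{ and }K_X\le_wG\}.$$

Clearly $\Phi_\mu$ preserves order.

To see that $|\Phi_\mu(G)|\le\lambda$, assume that the vertex set of $G$ is $\lambda$, and let $f:H_X\to G$ be an embedding. Let $E_0$ be the club given by 1.6 for $f{\restriction}\lambda$ and the identity. Choose $c\in\mathcal C$ with $c\subseteq E_0$. Then $c(i)\le f(c(i))<c(i+1)$ for every $i<\mu$. The two rays added for $c[X]$ meet exactly in $c[X]$, so their images $P,Q$ satisfy

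$$X=\{i<\mu:P\cap Q\text{ meets the interval }[c(i),c(i+1))\}.$$

Thus $X$ is determined by a member of $\mathcal C$ and two local rays of $G$. By 1.2 there are at most $\lambda$ such triples.

For surjectivity, let $A$ be a family of at most $\lambda$ sets $X$. Let $G\in\mathcal G_\lambda$ be the disjoint union of $\lambda$ isolated vertices and all $H_X$ and $K_X$ with $X\in A$. Then $A\subseteq\Phi_\mu(G)$. Conversely, if $Y\in\Phi_\mu(G)$, the connected graph $K_Y$ embeds in some $H_X$ or $K_X$ with $X\in A$. The first is impossible, because $\frac13\in D(K_Y)$ while $D(H_X)\subseteq(0,\frac14]$ by 1.4. So $K_Y\le_wK_X$, and $Y=X\in A$. △
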